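\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{itemsep=0pt, topsep=1.5pt}
\setlist[enumerate]{itemsep=0pt, topsep=1.5pt}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\newtheorem*{chernoff}{Chernoff Bounds}
\newtheorem*{disjointness}{The Disjointness Lemma}
\newtheorem*{freedman}{Freedman's Inequality}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Bin}{Bin}

\title{The sharp constant for bipartite induced density\\ in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

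\begin{document}

\maketitle

\begin{abstract}
Let $g(n,d)$ be the largest minimum degree of a bipartite induced subgraph that can be guaranteed in an $n$-vertex triangle-free graph of minimum degree at least $d$. This function was known up to a constant factor. We show that
$g(n,d)=(1/2+o(1))d^2/n$
whenever $d=\omega(\sqrt n\log n)$ and $d=o(n)$. The second condition is necessary, and the first can be relaxed by at most a factor $\sqrt{\log n}$.

As a consequence, we find the leading constant in a problem of Erd\H{o}s, Faudree, Pach and Spencer. If $m=\omega(n^{3/2}\log n)$ and $m=o(n^2)$, then the largest number of edges guaranteed in a bipartite induced subgraph of a triangle-free graph with $n$ vertices and at least $m$ edges is $(8+o(1))m^3/n^4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns a problem of Esperet, Kang and Thomass\'e~\cite[Problem~4.1]{EKT19} on dense bipartite induced subgraphs. For integers $1\le d\le n/2$, let $g(n,d)$ be the largest $g$ such that every triangle-free graph on $n$ vertices with minimum degree at least $d$ has a bipartite induced subgraph of minimum degree at least $g$. They asked how $g(n,d)$ behaves when $d$ is a fixed power of $n$. The following bounds were found independently by two groups.

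\begin{theorem}[Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP20}; Kwan, Letzter, Sudakov and Tran~\cite{KLST20}]\label{thm:old}
For $\sqrt n\le d\le n/2$,
\[
\frac{d^2}{2n}\le g(n,d)= O\left(\frac{d^2}{n}\log n\right).
\]
\end{theorem}

\noindent
The logarithmic gap has since been closed. This was done in~\cite{KLST20} for $d> n^{2/3}$, and in the remaining range by Guo and Warnke~\cite{GuWa22}, who concluded that $g(n,d)=\Theta(\max\{\log d,d^2/n\})$ for $d=n^{\Omega(1)}$. Martinsson and Steiner~\cite{MaSt25} proved that $g(n,d)=\Omega(\log d)$ for all $d$, as conjectured in~\cite{EKT19}, and Kuang, Lin and Wang~\cite{KLW26} recently improved their constant. So the order of $g(n,d)$ is understood, but none of these results identifies the leading constant.

We determine this constant in nearly the whole range in which the term $d^2/n$ dominates. It turns out that the lower bound in Theorem~\ref{thm:old} is asymptotically exact.

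\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C>0$ with the following property. If $C\sqrt n\log n\le d\le n/C$, then there is a triangle-free graph on $n$ vertices with minimum degree at least $d$ in which every bipartite induced subgraph has minimum degree at most $(1/2+\eps)d^2/n$. Consequently, if $d=\omega(\sqrt n\log n)$ and $d=o(n)$, then
\[
g(n,d)=\left(\frac12+o(1)\right)\frac{d^2}{n}.
\]
\end{theorem}

\noindent
In particular, $g(n,\lceil n^\eta\rceil)=(1/2+o(1))n^{2\eta-1}$ for every fixed $\eta\in(1/2,1)$. The formula is false for $d=\Omega(n)$, by Proposition~\ref{prop:lower} below. It is also false for $d=o(\sqrt{n\log n})$, since $g(n,d)=\Omega(\log d)$. We do not settle the window between $\sqrt{n\log n}$ and $\sqrt n\log n$.

The factor $1/2$ in Theorem~\ref{thm:old} comes from passing from average degree to minimum degree, a step that one would normally expect to be wasteful. Because it is not, Theorem~\ref{thm:main} also settles two related questions. Define $\bar g(n,d)$ like $g(n,d)$, but with the bipartite induced subgraph measured by its average degree. Following Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS88}, let $f(n,m)$ be the largest $f$ such that every triangle-free graph with $n$ vertices and at least $m$ edges has a bipartite induced subgraph with at least $f$ edges. It is known that $f(n,m)=\Theta(m^3/n^4)$ for $m\ge n^{3/2}\sqrt{\log n}$, see~\cite{EFPS88} and~\cite[Prop.~1.4]{KLST20}.

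\begin{theorem}\label{thm:edges}
As $n\to\infty$,
\begin{itemize}
\item $\bar g(n,d)=(1+o(1))d^2/n$ if $d=\omega(\sqrt n\log n)$ and $d=o(n)$; and
\item $f(n,m)=(8+o(1))m^3/n^4$ if $m=\omega(n^{3/2}\log n)$ and $m=o(n^2)$.
\end{itemize}
\end{theorem}

Let us describe what a construction for Theorem~\ref{thm:main} has to achieve. The union of two random neighbourhoods induces a bipartite graph of average degree about $d^2/n$ or more. So, first, every such union must be about as degenerate as its average degree permits. We arrange this in a graph of bounded size, the \emph{template}, derived from F\"uredi's $K_{2,t}$-free graphs~\cite{Fur96}. In those graphs the edges between two neighbourhoods form an abelian sum graph, and a bootstrap percolation argument shows that deleting a small random set of vertices nearly halves the degeneracy of all these sum graphs at once.

Second, no other pair of stable sets may do better. We blow up a sparse random graph modelled on the template, and add a still sparser random graph that forces every large stable set to lie essentially inside one neighbourhood. The idea of destroying the large stable sets of a blown-up random graph with a second layer of edges comes from work on $R(3,k)$ by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS25} and by Hefty, Horn, King and Pfender~\cite{HHKP25}. Andrades, Campos and Morris~\cite{ACM26} showed that subsets of neighbourhoods essentially dominate the count of stable sets in the latter construction. In those works a positive proportion of pairs have no common neighbour in the first layer. Here nearly all pairs have close to $d^2/n$ of them.

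\paragraph{Outline of the paper.}
Section~\ref{sec:lower} contains the lower bounds and the deduction of Theorem~\ref{thm:edges}. In Section~\ref{sec:construction} we prove Theorem~\ref{thm:main}, given a suitable template. The template is built in Section~\ref{sec:templates}, using a percolation lemma that we prove in Section~\ref{sec:bootstrap}. Two open questions are raised in Section~\ref{sec:conclusion}.

\subsection{Probabilistic preliminaries}\label{sub:prob}

Logarithms are natural. We need three standard tools, for which see~\cite[Ch.~2]{JLR00}, \cite{ErTe90} and~\cite{Fre75}, respectively.

\begin{chernoff}
If $Z$ is binomial with mean $\nu$ and $x>0$, then
\[
\Pr(|Z-\nu|\ge x)\le 2\exp\left(-\frac{x^2}{2\nu+2x/3}\right)
\quad\text{and}\quad
\Pr(Z\ge x)\le \left(\frac{e\nu}{x}\right)^x.
\]
In particular, $\Pr(Z\le\nu/2)\le 2e^{-\nu/10}$, and $\Pr(Z\ge x)\le e^{-x}$ if $x\ge 8\nu$.
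\end{chernoff}

\begin{disjointness}
Select pairs of vertices independently at random, and let $\mathcal T$ be a family of triangles of which $\nu$ appear in expectation. For $x>0$, the probability that at least $x$ edge-disjoint members of $\mathcal T$ appear is at most $(e\nu/x)^x$.
\end{disjointness}

\begin{freedman}
Let $Z_0,\dots,Z_m$ be a martingale whose increments have absolute value at most $c$ and conditional variances summing to at most $v$. Then $\Pr(|Z_m-Z_0|\ge x)\le 2\exp(-x^2/(2v+2cx/3))$ for $x>0$.
\end{freedman}

\section{Lower bounds}\label{sec:lower}

A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. Equivalently, its vertices can be ordered so that each has at most $k$ later neighbours. Such a graph on $z$ vertices has at most $kz$ edges. The next statement is a small variation on the proofs of the lower bound in Theorem~\ref{thm:old}, in particular the one in~\cite{KLST20}.

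\begin{proposition}\label{prop:lower}
Let $G$ be a triangle-free graph on $n$ vertices with minimum degree at least $d\ge1$, all of whose bipartite induced subgraphs are $k$-degenerate. Then
\begin{itemize}
\item some bipartite induced subgraph has average degree at least $d^2/(n-d)$, and so $k\ge d^2/(2(n-d))$; and
\item every stable set $S$ satisfies $|S|d^2/n\le k(|S|+d)$.
\end{itemize}
\end{proposition}

\begin{proof}
For each vertex $x$ fix a set $A_x$ of $d$ of its neighbours, and let $S_u=\{x: u\in A_x\}$. This set is stable, as it lies in $N(u)$. Let $u,v$ be independent uniformly random vertices, and let $Y$ be the symmetric difference of $S_u$ and $S_v$. Then $G[Y]$ is bipartite and $\Exp|Y|=2d(n-d)/n$. For an edge $xy$ the sets $A_x$ and $A_y$ are disjoint, so $\Pr(x,y\in Y)=2d^2/n^2$. Hence $G[Y]$ has at least $d^3/n$ edges in expectation, which gives the first assertion.

For the second, $G[S\cup S_v]$ is bipartite and has at most $|S|+d$ vertices in expectation. At least $d|S|$ edges leave $S$, and it contains each of them with probability $d/n$.
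\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}, given Theorem~\ref{thm:main}]
Fix a small $\eps>0$ and let $G$ be the graph from Theorem~\ref{thm:main}. Its bipartite induced subgraphs are $k$-degenerate for some $k\le(1/2+\eps)d^2/n$, so they have average degree at most $(1+2\eps)d^2/n$. With Proposition~\ref{prop:lower} this determines $\bar g(n,d)$ asymptotically.

By the same proposition, a stable set of $G$ has at most $d(1+2\eps)/(1-2\eps)$ vertices. So a bipartite induced subgraph of $G$ has at most $(1+O(\eps))d^3/n$ edges. Taking $d=\lceil 2m/n\rceil$ gives the upper bound on $f(n,m)$.

Conversely, by the Blakley--Roy inequality~\cite{BlRo65}, a graph with $n$ vertices and at least $m$ edges has at least $n(2m/n)^3$ walks $uxyv$. Some ordered pair $(u,v)$ therefore accounts for at least $8m^3/n^4$ of them. If the graph is triangle-free, then these walks have distinct middle edges, all in the bipartite graph induced by $N(u)\cup N(v)$.
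\end{proof}

\section{Bipartite induced density}\label{sec:construction}

For vertices $u,v$ of a graph $F$, not necessarily distinct, the \emph{link} of $(u,v)$ is the bipartite graph whose parts are disjoint copies of $N(u)$ and $N(v)$, in which $x\in N(u)$ is joined to $y\in N(v)$ when $xy\in E(F)$. The template is supplied by the following result, which we prove in Section~\ref{sec:templates}.

\begin{theorem}\label{thm:template}
For every $\eps>0$ there are positive integers $t,h,k,\ell$ with $k+3\ell+1\le(1/2+\eps)h^2/t$, and graphs $H$ and $J$ on $\{1,\dots,t\}$, such that
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item\label{T1} $H$ is triangle-free, its minimum degree is at least $h$, and all of its links are $k$-degenerate;
\item\label{T2} no edge of $H$ joins two vertices at distance at most $2$ in $J$; and
\item\label{T3} every nonempty induced subgraph of $J$ has a component that contains all but at most $3\ell$ of its vertices.
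\end{enumerate}
\end{theorem}

In this section we derive Theorem~\ref{thm:main} from it. Fix $\eps>0$ and a template as above. Let $\xi=4^{-t}/(6t)$, and fix $\delta\in(0,1)$ so small that $(e\delta/\xi)^{\xi/(100t)}\le e^{-2}$. Suppose that $C\sqrt n\log n\le d\le n/C$. Throughout the section, asymptotic notation refers to $C\to\infty$ and is uniform in $n$ and $d$. Implicit constants may depend on $\eps$ and the template.

For an integer $M\ge3$ put
\[
\lambda=\frac{\log M}{100t}\qquad\text{and}\qquad p=\sqrt{\lambda/M},
\]
and take $M$ as large as possible subject to $hpn/t\ge(1+\eps)d$. Since $d/n\to0$, we have $M\to\infty$ and $hpn/t=(1+\eps+o(1))d$. Since $p\ge d/n\ge(\log n)/\sqrt n$, we have $M\le n$. Let $b=\lceil n/(tM)\rceil$. As $n/(tM)=p^2n/(t\lambda)$, it follows that $b\to\infty$ and
\begin{equation}\label{eq:lb}
\lambda b=\big((1+\eps)^2+o(1)\big)\frac{t}{h^2}\cdot\frac{d^2}{n}=\omega(\log^2n).
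\end{equation}
We also set
\[
\sigma=\lfloor\delta pM\rfloor,\qquad s=\sigma b/2400,\qquad r=\lceil M^{1/20}\rceil,\qquad \gamma_{ij}=e^{-\lambda c_{ij}},
\]
where $c_{ij}=|N_H(i)\cap N_H(j)|$ for $1\le i,j\le t$. Note that $M^{-1/100}\le\gamma_{ij}\le1$.

Take disjoint sets $V_1,\dots,V_t$ of size $M$, and say that the vertices in $V_i$ have \emph{type} $i$. Let $G_0$ be the random graph in which two vertices are joined with probability $p$, independently, if their types are adjacent in $H$, and are not joined otherwise. We write $N(\cdot)$ for neighbourhoods in $G_0$. A pair of distinct vertices is \emph{open} if it has no common neighbour. Part~\ref{d} of the next lemma is analogous to~\cite[Lem.~4.3]{ACM26}, where the open pairs have constant density.

\begin{lemma}\label{lem:base}
With probability $1-o(1)$, the following hold for all types $i,j,l$ and all disjoint $X\subseteq V_i$ and $Y\subseteq V_j$, where $z=|X|+|Y|$.
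\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} If $ij\in E(H)$, then every vertex of $V_i$ has $(1\pm M^{-1/5})pM$ neighbours in $V_j$. No two vertices of $G_0$ have more than $3\log M$ common neighbours.
\item\label{b} If $|X|\le\sigma$, then $e(X,Y)\le\xi\lambda z$.
\item\label{c} If $X\subseteq N(u)$ and $Y\subseteq N(v)$ for some $u,v$, then $e(X,Y)\le\lambda|X|+3\xi\lambda z$.
\item\label{d} If $|X|=|Y|=r$, then $X\times Y$ contains at most $2\gamma_{ij}r^2$ open pairs. It contains at least $\gamma_{ij}r^2/4$ open pairs, unless some vertex has at least $r/100$ neighbours in each of $X$ and $Y$.
\item\label{e} If $x\in V_i$ and $y\in V_j$ form an open pair, then at most $2\gamma_{il}\gamma_{jl}M$ vertices of $V_l$ form an open pair with both $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{a} This follows from the Chernoff Bounds, because $pM\ge\sqrt M$ and two vertices have at most $(\log M)/100$ common neighbours in expectation.

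\smallskip
\ref{b} The mean of $e(X,Y)$ is at most $p\sigma z\le\delta\lambda z$. So a given pair $(X,Y)$ fails with probability at most $(e\delta/\xi)^{\xi\lambda z}\le M^{-2z}$. For each $z\ge1$ there are at most $t^2(2M)^z$ pairs.

\smallskip
\ref{c} By~\ref{b} we need only consider $z>\sigma$. Fix $u,v,i,j$ and expose the edges at $u$ and $v$. By~\ref{a} we may suppose that $N(u)\cap V_i$ and $N(v)\cap V_j$ have size at most $(1+\xi)pM$. Write $z=\beta pM$, so that $\beta\le4$ and there are at most $(4e/\beta)^z$ choices of $(X,Y)$ for a given $z$. At most $z\le\xi\lambda z$ edges between $X$ and $Y$ contain $u$ or $v$. The number of other edges between them is binomial, with mean
\[
\nu\le p|X||Y|\le\min\{(1+\xi)\lambda|X|,\ \beta\lambda z/4\},
\]
and it suffices that this number is at most $\nu+\xi\lambda z$. If $\beta\ge\xi^2$, we bound the failure probability by $2\exp(-\xi^2\lambda z/3)$. If $\beta<\xi^2$, we bound it by $(\beta/\xi)^{\xi\lambda z}\le \beta^{\xi\lambda z/2}$. As $\lambda\to\infty$, in both cases the bound times $(4e/\beta)^z$ is at most $e^{-z}$. The sum over $u,v,i,j$ and $z>\sigma$ is $o(1)$.

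\smallskip
\ref{d} For $1\le a\le M^{1/10}$, the probability that some $a$ vertices span at least $3a$ edges is at most $(tM(ap)^3)^a\le M^{-a/10}$. So we may assume that
\begin{equation}\label{eq:sparse}
\text{any $a$ vertices, $1\le a\le 8r$, span fewer than $3a$ edges.}
\end{equation}

Fix $X$ and $Y$, and let $U=X\cup Y$. Call a vertex \emph{light} if it lies outside $U$ and has at most three neighbours in $U$. For a fixed set $P\subseteq X\times Y$, let $Z_P$ count the pairs in $P$ with no light common neighbour. For a given pair there are $c_{ij}M-O(r)$ candidates outside $U$, and each is a light common neighbour with probability $p^2(1-O(rp))$, independently. Thus $\Exp Z_P=(1+o(1))\gamma_{ij}|P|$.

Expose the sets $N(w)\cap U$, $w\notin U$, one at a time. Compared with the empty set, any outcome for $w$ lowers $Z_P$ by between $0$ and $2$. It has no effect unless $|N(w)\cap U|\ge2$, which has probability at most $2r^2p^2$. So the Doob martingale of $Z_P$ has increments of absolute value at most $2$, and their conditional variances sum to at most $tM\cdot8r^2p^2=8t\lambda r^2$. Since $\gamma_{ij}^2r\ge M^{3/100}$, Freedman's Inequality shows that
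\begin{equation}\label{eq:ZP}
\big|Z_P-\gamma_{ij}|P|\big|\le\gamma_{ij}r^2/4
\end{equation}
fails with probability at most $\exp(-rM^{1/50})$. For any set $E$ of fewer than $24r$ pairs of vertices, let $P(E)$ consist of the pairs in $X\times Y$ that are not joined by a two-edge path in $E$. There are $M^{O(r)}$ triples $(X,Y,E)$, so we may assume that~\eqref{eq:ZP} holds with $P=P(E)$ for all of them.

Now, given $X$ and $Y$, let $W\supseteq U$ be the set of vertices that are not light. Any $6r$ vertices of $W\setminus U$ would span at least $24r$ edges together with $U$, contrary to~\eqref{eq:sparse}. Hence $|W|<8r$, and by~\eqref{eq:sparse} the edge set $E$ of $G_0[W]$ has size less than $24r$. The number of open pairs in $X\times Y$ is exactly $Z_{P(E)}$, so the upper bound follows from~\eqref{eq:ZP}. If no vertex has at least $r/100$ neighbours in each of $X$ and $Y$, then
\[
r^2-|P(E)|\le\sum_{w\in W}|N(w)\cap X|\,|N(w)\cap Y|\le\frac r{100}\sum_{w\in W}|N(w)\cap U|\le\frac{48r^2}{100},
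\]
and the lower bound follows from~\eqref{eq:ZP} as well.

\smallskip
\ref{e} Expose the edges at $x$ and $y$. Suppose that the pair is open and that both vertices have degrees as in~\ref{a}. Let $R$ be the set of vertices in $(N(x)\cup N(y))\setminus\{x,y\}$ whose type lies in $N_H(l)$. Then $R\cap V_l=\emptyset$ and, as $N(x)$ and $N(y)$ are disjoint, $|R|\ge(c_{il}+c_{jl})(1-M^{-1/5})pM-2$. Any vertex to be counted lies in $V_l\setminus\{x,y\}$ and has no neighbour in $R$. These events are independent, and each has probability at most $e^{-p|R|}\le(1+o(1))\gamma_{il}\gamma_{jl}$. As $\gamma_{il}\gamma_{jl}M\ge M^{49/50}$, a Chernoff Bound and a union bound over $x,y,l$ finish the proof.
\end{proof}

Fix $G_0$ as in Lemma~\ref{lem:base}. Let $G_1$ be a blow-up of $G_0$ on exactly $n$ vertices: each vertex becomes a stable set of size $b-1$ or $b$, its \emph{fibre}, and each edge becomes a complete bipartite graph. Vertices inherit their types. Write $\hat V_i$ and $\hat N(w)$ for the unions of the fibres over $V_i$ and $N(w)$.

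Two types are \emph{close} if they are equal or adjacent in $J$. A pair of vertices of $G_1$ is \emph{admissible} if it lies over an open pair of $G_0$ and its two types are close. The second layer of edges is obtained from the admissible pairs by the deletion method of Erd\H{o}s~\cite{Erd61}, in the form due to Krivelevich~\cite{Kri95}.

\begin{lemma}\label{lem:overlay}
There is a triangle-free graph $G_2$ on $V(G_1)$, all of whose edges are admissible, such that the following hold for all types $i,j$ and all disjoint $X\subseteq\hat V_i$ and $Y\subseteq\hat V_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} If $|X|\le3pMb$, then $e_{G_2}(X,Y)\le\xi\lambda b(|X|+|Y|)$.
\item\label{ii} If $i$ and $j$ are close, $|X|,|Y|\ge s$ and $e_{G_2}(X,Y)=0$, then for some $w\in V(G_0)$ the set $\hat N(w)$ contains at least a $1/800$ fraction of each of $X$ and $Y$.
\end{enumerate}
\end{lemma}

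\begin{proof}
Only close types $i,j$ need to be considered. Call $(X,Y)$ \emph{scattered} if there is no vertex $w$ as in~\ref{ii}. We first show that if $|X|,|Y|\ge bM^{1/3}$, then the proportion $\theta$ of admissible pairs in $X\times Y$ satisfies
\begin{equation}\label{eq:theta}
\theta\le3\gamma_{ij},\qquad\text{and}\qquad\theta\ge\gamma_{ij}/8\ \text{ if $(X,Y)$ is scattered.}
\end{equation}
Sample $r$ vertices from $X$ and $r$ from $Y$, uniformly and independently. The expected number of admissible pairs between the two samples is $\theta r^2$. The probability that two of the $2r$ vertices share a fibre is at most $2r^2M^{-1/3}=o(\gamma_{ij})$, so the upper bound follows from Lemma~\ref{lem:base}\ref{d}. If $(X,Y)$ is scattered, then the probability that some $\hat N(w)$ contains at least $r/100$ members of each sample is at most $tMe^{-r/100}=o(1)$. The lower bound now follows from Lemma~\ref{lem:base}\ref{d} too.

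Let $\rho=1/(10\sqrt{tMb})$, and note that $\rho pMb=\Theta(\sqrt{\lambda b})$. For all $i,j$, select each admissible pair with types $i,j$ independently with probability $\rho/\gamma_{ij}\le1$. Form $G_2$ from the selected graph by deleting the edges of a maximal family of edge-disjoint triangles. Then $G_2$ is triangle-free. There are at most $(2n)^z$ pairs $(X,Y)$ with $|X|+|Y|=z$, so it suffices to show that each of them violates~\ref{i} or~\ref{ii} with probability $n^{-\omega(z)}$. Let $\nu$ be the expected number of selected pairs between $X$ and $Y$.

In the setting of~\ref{i}, if $|X|,|Y|\ge bM^{1/3}$, then $\nu\le3\rho|X||Y|$ by~\eqref{eq:theta}. Otherwise $\nu\le\rho M^{1/100}\cdot bM^{1/3}z$. In both cases $\nu=O(\rho pMbz)=O(z\sqrt{\lambda b})$. So the failure probability is at most $e^{-\xi\lambda bz}$, which is $n^{-\omega(z)}$ by~\eqref{eq:lb}.

For~\ref{ii}, let $(X,Y)$ be scattered with $|X|,|Y|\ge s$. As $s\ge bM^{1/3}$, it follows from~\eqref{eq:theta} and~\eqref{eq:lb} that
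\begin{equation}\label{eq:nu}
\nu\ge\rho|X||Y|/8\ge\rho sz/16=\Omega(z\sqrt{\lambda b})=\omega(z\log n).
\end{equation}
Given that a particular admissible pair with types $i,j$ is selected, Lemma~\ref{lem:base}\ref{e} shows that the expected number of selected triangles containing it is at most
\[
\sum_{l=1}^t2\gamma_{il}\gamma_{jl}Mb\cdot\frac{\rho}{\gamma_{il}}\cdot\frac{\rho}{\gamma_{jl}}=\frac1{50}.
\]
So in expectation at most $\nu/50$ selected triangles have an edge between $X$ and $Y$. If $e_{G_2}(X,Y)=0$, then either at most $\nu/2$ pairs between $X$ and $Y$ were selected, or at least $\nu/6$ edge-disjoint such triangles were. By a Chernoff Bound and the Disjointness Lemma, this has probability at most $2e^{-\nu/10}+(6e/50)^{\nu/6}=n^{-\omega(z)}$.
\end{proof}

Our graph is $G=G_1\cup G_2$. For a set $S$ of its vertices, write $S_i=S\cap\hat V_i$, and call $S_i$ \emph{large} if $|S_i|>\sigma b$.

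\begin{lemma}\label{lem:stable}
For every stable set $S$ of $G$ there are $u_1,\dots,u_t\in V(G_0)$ with $|S_i\setminus\hat N(u_i)|\le\sigma b$ for all $i$. Moreover, some neighbourhood in $H$ contains all but at most $3\ell$ of the types $i$ for which $S_i$ is large.
\end{lemma}

\begin{proof}
If $S_i$ is not large, any $u_i$ will do. If it is large, split it into two sets of size at least $\sigma b/3$. Lemma~\ref{lem:overlay}\ref{ii} gives a vertex $u_i$ such that $X=S_i\cap\hat N(u_i)$ has size at least $s$.

Let $S_i$ be large, let $j$ be close to $i$, and put $Y=S_j\setminus\hat N(u_i)$. The set $\hat N(u_i)$ misses $Y$. For $w\ne u_i$, the set $\hat N(w)$ contains at most $3b\log M<s/800$ vertices of $X$, by Lemma~\ref{lem:base}\ref{a}. So Lemma~\ref{lem:overlay}\ref{ii} forces
\[
|S_j\setminus\hat N(u_i)|<s.
\]
The case $j=i$ gives the first assertion. If $ij\in E(J)$ and $S_j$ is also large, then $\hat N(u_i)$ and $\hat N(u_j)$ share more than $\sigma b-2s>3b\log M$ vertices of $S_j$, and hence $u_i=u_j$. By~\ref{T3}, there is thus a vertex $u$ with $u_i=u$ for all but at most $3\ell$ of the large $S_i$. For each such $i$ the vertex $u$ has a neighbour in $V_i$, so $i$ is adjacent in $H$ to the type of $u$.
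\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graphs $G_1$ and $G_2$ are triangle-free, the former by~\ref{T1}. No triangle has two edges in $G_1$ and one in $G_2$, because admissible pairs lie over open pairs. No triangle has one edge in $G_1$ and two in $G_2$, by~\ref{T2}. So $G$ is triangle-free. By Lemma~\ref{lem:base}\ref{a}, its minimum degree is at least $(1-o(1))hpM(b-1)=(1-o(1))hpn/t\ge d$.

Next we transfer parts~\ref{b} and~\ref{c} of Lemma~\ref{lem:base} to $G_1$. Let $X\subseteq\hat V_i$ and $Y\subseteq\hat V_j$ with $i\ne j$. List $X$ fibre by fibre and deal it cyclically into $b$ classes. Each class has size at most $\lceil|X|/b\rceil$ and meets each fibre at most once. Do the same with $Y$, and sum over the $b^2$ pairs of classes. Using the symmetry between $X$ and $Y$, we get
\begin{equation}\label{eq:small}
e_{G_1}(X,Y)\le\xi\lambda b(|X|+|Y|)
\end{equation}
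if $\min\{|X|,|Y|\}\le\sigma b$, and
\begin{equation}\label{eq:nbhd}
e_{G_1}(X,Y)\le\lambda b\min\{|X|,|Y|\}+3\xi\lambda b(|X|+|Y|)
\end{equation}
if $X\subseteq\hat N(u)$ and $Y\subseteq\hat N(v)$ for some $u,v$.

Suppose for a contradiction that $A$ and $B$ are disjoint stable sets of $G$, with $z=|A|+|B|>0$, such that $G[A\cup B]$ has minimum degree at least $(k+3\ell+1)\lambda b$. Let $Q$ be the bipartite graph whose $2t$ vertices are the parts $A_1,\dots,A_t$ and $B_1,\dots,B_t$, where $A_i$ is joined to $B_j$ if both are large and $ij\in E(H)$. By Lemma~\ref{lem:stable}, removing at most $3\ell$ vertices from each side of $Q$ leaves isolated vertices and a subgraph of a link of $H$. Placing the removed vertices last and using~\ref{T1}, we can order the parts as $P_1,\dots,P_{2t}$ so that each has at most $k+3\ell$ later neighbours in $Q$.

We claim that
\begin{equation}\label{eq:parts}
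e_G(A_i,B_j)\le6\xi\lambda bz+
\begin{cases}
\lambda b\min\{|A_i|,|B_j|\}&\text{if $A_iB_j\in E(Q)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma~\ref{lem:stable}, each part consists of a subset of some $\hat N(u)$ and a remainder of size at most $\sigma b$. In particular it has size at most $3pMb$, so $G_2$ contributes at most $\xi\lambda bz$ by Lemma~\ref{lem:overlay}\ref{i}. If $A_iB_j\notin E(Q)$, then either $G_1$ contributes nothing or~\eqref{eq:small} applies. If $A_iB_j\in E(Q)$, we apply~\eqref{eq:small} to the edges at each of the two remainders and~\eqref{eq:nbhd} to the other edges. This proves~\eqref{eq:parts}.

Now sum the degrees in $G[A\cup B]$ over a part $P_a$. In~\eqref{eq:parts}, bound the minimum by the size of whichever part comes earlier. After dividing by $\lambda b$ we obtain
\[
(k+3\ell+1)|P_a|\le(k+3\ell)|P_a|+\sum_{a'<a}|P_{a'}|+6t\xi z.
\]
So the sums $z_a=|P_1|+\dots+|P_a|$ satisfy $z_0=0$ and $z_a\le2z_{a-1}+4^{-t}z$. This gives $z=z_{2t}\le(4^t-1)4^{-t}z$, a contradiction.

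By~\eqref{eq:lb}, every bipartite induced subgraph of $G$ therefore has minimum degree less than
\[
(k+3\ell+1)\lambda b\le(1/2+\eps)\big((1+\eps)^2+o(1)\big)d^2/n.
\]
As $\eps$ was arbitrary, the first assertion follows. Proposition~\ref{prop:lower} gives the matching lower bound on $g(n,d)$.
\end{proof}

\section{Templates}\label{sec:templates}

Here we prove Theorem~\ref{thm:template}. For a graph $F$ with $m$ vertices and minimum degree $h\ge1$, let $\kappa(F)=km/h^2$, where $k$ is least such that all links of $F$ are $k$-degenerate. The main step is the following statement, in which triangles are allowed.

\begin{proposition}\label{prop:links}
For every $\eps>0$ there is a graph $F$ with $\kappa(F)<1/2+\eps$.
\end{proposition}

\noindent
We first check that this is enough. To remove the triangles we take a product with a graph sampled from a generalised quadrangle; see Conlon~\cite{Con17} for a related use of quadrangles.

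\begin{proof}[Proof of Theorem~\ref{thm:template}]
Let $F$ be as in Proposition~\ref{prop:links}, with $m$ vertices and with $k_F$ the largest degeneracy of a link.

For every prime power $q$ there is a generalised quadrangle of order $(q,q^2)$, see~\cite{PaTh09}. It has $(q+1)(q^3+1)$ points, each line has $q+1$ points, and each point is on $q^2+1$ lines. Two points lie on at most one line, three pairwise collinear points lie on a common line, and for two non-collinear points there are exactly $q^2+1$ points collinear with both.

Keep each point independently with probability $q^{-3/2}$, and join two kept points if they are the only kept points on some line. The resulting graph $K$ is triangle-free, and collinear points have no common neighbour in it. The degree of a kept point has distribution $\Bin(q^2+1,q^{-1/2}(1-q^{-3/2})^{q-1})$. The number of common neighbours of two non-collinear points is dominated by $\Bin(q^2+1,q^{-3/2})$. By the Chernoff Bounds, as $q\to\infty$ we may fix $K$ with $(1+o(1))q^{5/2}$ vertices and minimum degree $(1+o(1))q^{3/2}$, in which any two vertices have at most $c_K=(1+o(1))q^{1/2}$ common neighbours.

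Let $H_0$ be the graph on $V(F)\times V(K)$ in which $(x,x')$ and $(y,y')$ are adjacent if $xy\in E(F)$ and $x'y'\in E(K)$. It is triangle-free because $K$ is. In the link of $((u,u'),(v,v'))$, call a vertex $(x,x')$ of the first part exceptional if $x'=v'$, and a vertex $(y,y')$ of the second part exceptional if $y'=u'$. Each part has at most $m$ exceptional vertices. Place these last, and order the others according to a degeneracy ordering of the link of $(u,v)$ in $F$. A non-exceptional vertex has at most $c_K$ neighbours in the link with any given first coordinate. So every vertex has at most $k_Fc_K+m$ later neighbours, and $\kappa(H_0)\le\kappa(F)+o(1)$. Fix $q$ such that $\kappa(H_0)<1/2+\eps$.

Now blow up every vertex of $H_0$ by the same large factor. This multiplies the order and the minimum degree by that factor, and the degeneracy of each link by at most that factor. Let $t$ be the new order and let $\ell=\lceil t^{9/10}\rceil$. On the same vertex set let $J$ be a binomial random graph with edge probability $t^{-2/3}$. With probability $1-o(1)$ as $t\to\infty$, it has maximum degree at most $2t^{1/3}$ and, since $4^t\exp(-\ell^2t^{-2/3})=o(1)$, it has an edge between any two disjoint sets of $\ell$ vertices. Fix such a $J$.

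To verify~\ref{T3}, consider an induced subgraph of $J$. If one of its components has at least $\ell$ vertices, then fewer than $\ell$ vertices lie outside that component. If not, the subgraph has fewer than $3\ell$ vertices, since otherwise a union of components would have between $\ell$ and $2\ell$ vertices and no edge to the at least $\ell$ others.

Finally, obtain $H$ from the blow-up by deleting the edges that violate~\ref{T2}. This lowers each degree by $O(t^{2/3})$ and replaces each link by a subgraph. So~\ref{T1} holds for some $h=\Theta(t)$ and $k$ with $(k+3\ell+1)t/h^2\le\kappa(H_0)+o(1)$, which is less than $1/2+\eps$ for large $t$.
\end{proof}

Proposition~\ref{prop:links} needs two lemmas. For a subset $T$ of a finite abelian group $\Gamma$, the \emph{sum graph} of $(\Gamma,T)$ is the bipartite graph on two copies of $\Gamma$ in which $x$ is joined to $y$ when $x+y\in T$. It is $|T|$-regular. The first lemma says that a sparse random set of deletions can nearly halve its degeneracy. We prove it in Section~\ref{sec:bootstrap}.

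\begin{lemma}\label{lem:sum}
For every even $\mu\ge4$ and $\eps\in(0,1)$ there is $c>0$ such that the following holds for all large $R$. Let $\Gamma$ be a finite abelian group and let $T\subseteq\Gamma$ with $|T|\le\mu$. Suppose that for each $\tau\in T$ there is at most one $\tau'\in T\setminus\{\tau\}$ for which $\tau'-\tau$ has order less than $R$. Delete each vertex in the first part of the sum graph of $(\Gamma,T)$ independently with probability $\eps$. Then the remaining graph is $(\mu/2+1)$-degenerate with probability at least $1-|\Gamma|\exp(-R^c)$.
\end{lemma}

The second lemma provides fields in which the condition on orders will hold.

\begin{lemma}\label{lem:primes}
For every $\mu\ge3$ there are infinitely many primes $q\equiv1\pmod\mu$ with the following property. If $U$ is the subgroup of $\F_q^*$ of order $\mu$, then for all $\alpha\in\F_q^*$ and $1\le j\le q^{1/4}$ the map $a\mapsto(1+\alpha a)^j$ on $U$ takes no value more than twice.
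\end{lemma}

\begin{proof}
A failure for $j\le2$ implies a failure for $j=4$, so we consider only $j\ge3$. Let $\zeta=e^{2\pi i/\mu}$. For distinct powers $a_1,a_2,a_3$ of $\zeta$, define
\[
P_l(X)=\frac{(1+a_lX)^j-(1+a_3X)^j}{X}\in\Z[\zeta][X]\qquad(l=1,2).
\]
These polynomials are not constant, since $a_l^j=a_3^j$ and $a_l^{j-1}=a_3^{j-1}$ cannot both hold. They have no common complex zero $y$. Indeed $P_l(0)\ne0$, and for $y\ne0$ the point $-1/y$ would be equidistant from three points of the unit circle, and hence equal to $0$. So their resultant is a nonzero element of $\Z[\zeta]$. It is a determinant of order less than $2j$, and all conjugates of the entries have modulus at most $2^{j+1}$. Its norm is therefore a nonzero integer of absolute value $e^{O(j^2)}$, which has $O(j^2)$ prime factors.

For a prime $q\equiv1\pmod\mu$ there is a ring homomorphism $\Z[\zeta]\to\F_q$ that maps the powers of $\zeta$ bijectively to $U$. If $q$ fails for the exponent $j$, then for some $a_1,a_2,a_3$ the images of $P_1$ and $P_2$ have a common zero. The resultant lies in the ideal $(P_1,P_2)$, so it maps to $0$, and $q$ divides its norm. Summing over $j\le x^{1/4}$, we see that only $O(x^{3/4})$ primes $q\le x$ fail. But $\Omega(x/\log x)$ primes $q\le x$ satisfy $q\equiv1\pmod\mu$.
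\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
Fix an even $\mu\ge4$ and $\eps'\in(0,1/2)$, and let $q$ and $U$ be as in Lemma~\ref{lem:primes}, with $q$ large. We use the following version $F_0$ of F\"uredi's graph~\cite{Fur96}. Its vertices are the $(q^2-1)/\mu$ orbits $[u]$ of nonzero vectors $u\in\F_q^2$ under multiplication by $U$, and $[u]$ is adjacent to $[w]$ when $\det(u,w)\in U$. This relation is symmetric because $-1\in U$. Each neighbour of $[u]$ has exactly one representative $w$ on the line $\det(u,w)=1$, and exactly one on the line $\det(u,w)=-1$. In particular, $F_0$ is $q$-regular.

Consider the link of $([u],[v])$. We label each of its parts bijectively by $\F_q$.
\begin{itemize}
\item Suppose $v=\alpha u$, and pick $w$ with $\det(u,w)=1$. The two parts consist of the vertices $[w+xu]$ and $[(w-yu)/\alpha]$, for $x,y\in\F_q$. The determinant of these two vectors is $(x+y)/\alpha$. So the link is the sum graph of $(\F_q,\alpha U)$.
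\item Suppose $\alpha=\det(u,v)\ne0$. The two parts consist of the vertices $[(v+xu)/\alpha]$ and $[(u+yv)/\alpha]$, for $x,y\in\F_q$. The determinant is now $(xy-1)/\alpha$. So, apart from the vertex labelled $0$ in each part, the link is the sum graph of $(\F_q^*,(1+\alpha U)\setminus\{0\})$, written multiplicatively.
\end{itemize}
The hypothesis of Lemma~\ref{lem:sum} holds in both cases with $R=q^{1/8}$. In the first case all nonzero elements have order $q$. In the second, suppose that $\tau,\tau',\tau''$ are distinct nonzero elements of $1+\alpha U$ such that $\tau'/\tau$ and $\tau''/\tau$ have orders less than $R$. If $j$ is the product of these orders, then all three elements have the same $j$th power, contrary to the choice of $q$.

Obtain $F$ by deleting each vertex of $F_0$ independently with probability $\eps'$. There are at most $q^4$ links, and the vertices labelled $0$ raise the degeneracy of a link by at most one. So by Lemma~\ref{lem:sum}, with probability at least $1-q^5\exp(-q^{c/8})=1-o(1)$, all links of $F$ are $(\mu/2+2)$-degenerate. Also with probability $1-o(1)$, the graph $F$ is nonempty and has minimum degree at least $(1-2\eps')q$. Then
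\[
\kappa(F)\le\frac{(\mu/2+2)\,q^2/\mu}{(1-2\eps')^2q^2}=\frac{1/2+2/\mu}{(1-2\eps')^2},
\]
which is less than $1/2+\eps$ if $\mu$ is large and $\eps'$ is small.
\end{proof}

\section{Bootstrap percolation}\label{sec:bootstrap}

It remains to prove Lemma~\ref{lem:sum}. Repeatedly removing vertices of small degree is a form of bootstrap percolation. The strategy of growing a hole from a seed, with lower-dimensional instances of the problem on its boundary, goes back to van Enter~\cite{vEn87} and Schonmann~\cite{Sch92}. The rule that we use resembles the loss of tension studied in the plane by Connelly, Rybnikov and Volkov~\cite{CRV01}. We need a bound that is uniform over finite quotients of a lattice, so we give a direct proof.

Let $\varphi:\Z^k\to\Gamma$ be a homomorphism to a finite abelian group. \emph{Mark} each element of $\Gamma$ independently with probability $\eps$, and call $x\in\Z^k$ marked if $\varphi(x)$ is. Let $D\subseteq\Z^k\setminus\{0\}$ be finite. A point $x$ is \emph{$D$-balanced} in a set $X\subseteq\Z^k$ if there is a nonempty $D'\subseteq D$ whose elements sum to zero and for which $x+D'\subseteq X$. Writing $|\cdot|$ for the Euclidean norm, let $\mathcal E(D,z,R)$ be the following event:
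\begin{quote}
there is a set $X$ of unmarked points with $z\in X$ such that every $x\in X$ with $|x-z|\le R$ is $D$-balanced in $X$.
\end{quote}
We call such a set $X$ a \emph{witness}. Let $\langle D\rangle$ be the lattice generated by $D$, and let $\Delta$ be the largest norm in $D$. A witness remains one when it is intersected with $z+\langle D\rangle$, or with the ball of radius $R+\Delta$ around $z$. So the event depends only on the marks in that ball. It is also decreasing: adding marks cannot make it occur.

\begin{lemma}\label{lem:balanced}
There are $c,R_0>0$, depending only on $k$, $D$ and $\eps\in(0,1)$, with the following property. If $R\ge R_0$ and $\varphi(v)$ has order at least $R$ for every $v\in D$, then $\Pr(\mathcal E(D,z,R))\le\exp(-R^c)$ for all $z\in\Z^k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sum}, given Lemma~\ref{lem:balanced}]
Write $T=\{\tau_1,\dots,\tau_k\}$, and mark the elements of $\Gamma$ that are deleted from the first part. Define $\varphi$ on the standard basis by $\varphi(\mathbf e_i)=\tau_i$, and let
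\[
D=\{\mathbf e_j-\mathbf e_i:\ \tau_j-\tau_i\text{ has order at least }R\}.
\]
For given $\mu$ there are finitely many possibilities for $k$ and $D$, so the constants in Lemma~\ref{lem:balanced} may be taken to depend only on $\mu$ and $\eps$.

Suppose that the remaining graph has a nonempty subgraph of minimum degree at least $\mu/2+2$, with first part $A$ and second part $B$. For $a\in A$, let $I=\{i:\tau_i-a\in B\}$, and for $i\in I$ let $I_i=\{j:a+\tau_j-\tau_i\in A\}$. These sets index the neighbours of $a$ in $B$ and of $\tau_i-a$ in $A$. Both have size at least $\mu/2+2$, so $|I\cap I_i|\ge4$. Hence for each $i\in I$ we can choose $j\in I\cap I_i$ with $\mathbf e_j-\mathbf e_i\in D$. This map $i\mapsto j$ from $I$ to itself has a cycle. The vectors $\mathbf e_j-\mathbf e_i$ along the cycle form a nonempty set $D'\subseteq D$ with sum zero and $a+\varphi(D')\subseteq A$.

It follows that, for $a_0\in A$, the set $\{x\in\Z^k:a_0+\varphi(x)\in A\}$ is a witness for $\mathcal E(D,0,R)$ with respect to the marking translated by $-a_0$. A translated marking has the same distribution as the original, so a union bound over $a_0\in\Gamma$ completes the proof.
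\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
By translation we may take $z=0$. We use induction on $m=|D|$. For $m=0$ the event is impossible, so let $m\ge1$. All constants below depend only on $k$, $D$ and $\eps$. Put $\beta=1/(3m+3)$. For distinct $x,s\in\Z^k$, say that $x$ \emph{blocks} $s$ if $\mathcal E(D_0,x,|x-s|^\beta)$ holds for some proper subset $D_0$ of $D$.

\begin{claim}
There is a constant $\rho_0$ such that the following holds. Let $X\subseteq\langle D\rangle$ be a witness for $\mathcal E(D,0,R)$, let $s\in\langle D\rangle$ with $|s|\le R/3$, and let $x$ be a point of $X$ nearest to $s$. If $|x-s|\ge\rho_0$, then $x$ blocks $s$.
\end{claim}

To see this, put $w=x-s$, $\rho=|w|$ and $r=\rho^\beta$. As $0\in X$, we have $r\le\rho\le R/3$. Since $w$ lies in the span of $D$, we have $\max_{v\in D}|w\cdot v|=\Omega(\rho)$, which exceeds $r^{3m}$ if $\rho_0$ is large. So one of the $m$ intervals $(r^{3j},r^{3j+3}]$, $0\le j<m$, contains none of the numbers $|w\cdot v|$, $v\in D$. Denote it by $(L,Lr^3]$, and let $D_0=\{v\in D:|w\cdot v|\le L\}$. This is a proper subset of $D$. We show that $X\cap(x+\langle D_0\rangle)$ is a witness for $\mathcal E(D_0,x,r)$.

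Let $y$ belong to this set, with $|y-x|\le r$. Then $y-x$ is a real linear combination of $D_0$ with coefficients $O(r)$, so $|w\cdot(y-x)|=O(Lr)$. Also $|y|\le R$, so there is a nonempty $D'\subseteq D$ with sum zero and $y+D'\subseteq X$. Suppose that $D'\not\subseteq D_0$. The numbers $w\cdot v$, $v\in D'$, sum to zero, and one of them has absolute value greater than $Lr^3$. So some $v\in D'$ has $w\cdot v<-Lr^3/m$. For large $\rho_0$ this gives
\begin{align*}
|y+v-s|^2&=\rho^2+2w\cdot(y-x)+2w\cdot v+|y-x+v|^2\\
&\le\rho^2+O(Lr)-2Lr^3/m+O(r^2)<\rho^2,
\end{align*}
contrary to the choice of $x$. Hence $D'\subseteq D_0$, and the claim follows.

By induction there is $c_1>0$ such that, after increasing $\rho_0$,
\begin{equation}\label{eq:block}
\Pr(x\text{ blocks }s)\le\exp(-|x-s|^{c_1})\qquad\text{whenever }\rho_0\le|x-s|\le R.
\end{equation}
Increase $\rho_0$ further, so that the sum of $\exp(-|w|^{c_1})$ over all $w\in\Z^k$ with $|w|\ge\rho_0$ is at most $1/2$. Let $R$ be large and put $\rho_1=R^{1/(2k)}$. Call $s$ a \emph{seed} if all points at distance less than $\rho_0$ from $s$ are marked, and no $x$ with $\rho_0\le|x-s|\le\rho_1$ blocks $s$. Blocking is a decreasing event, so conditioning on the first requirement does not make it more likely. Thus any given point is a seed with probability at least $\frac12\eps^{(2\rho_0+1)^k}$, a positive constant.

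Whether $s$ is a seed depends only on the marks on $\varphi(s+W)$, where $W=\{w\in\Z^k:|w|\le3\rho_1\}$. Fix $v\in D$. The $\Omega(R)$ points $jv$ with $0\le j\le R/(3\Delta)$ have distinct images under $\varphi$, and the difference set $W-W$ has $O(\sqrt R)$ elements. So we can greedily choose a set $S$ of $\Omega(\sqrt R)$ of these points for which the sets $\varphi(s+W)$, $s\in S$, are pairwise disjoint. By independence, $S$ contains no seed with probability $\exp(-\Omega(\sqrt R))$.

Suppose that $s\in S$ is a seed and that $\mathcal E(D,0,R)$ holds. Take a witness $X\subseteq\langle D\rangle$ and a point $x\in X$ nearest to $s$. As $x$ is unmarked, $|x-s|\ge\rho_0$. By the claim $x$ blocks $s$, and so $\rho_1<|x-s|\le R/3$. There are $R^{O(1)}$ pairs $(s,x)$ with $s\in S$ in this range of distances. By~\eqref{eq:block},
\[
\Pr(\mathcal E(D,0,R))\le\exp(-\Omega(\sqrt R))+R^{O(1)}\exp(-R^{c_1/(2k)}),
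\]
which is at most $\exp(-R^c)$ for a suitable $c>0$ and all large $R$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The full strength of the assumption $d\ge C\sqrt n\log n$ was used only in~\eqref{eq:nu}. It reflects the factor $\sqrt{\log n}$ by which the deletion method falls short of the best possible stability number of a triangle-free graph. It seems likely that a semi-random process on the admissible pairs, in the spirit of~\cite{GuWa22}, would recover this factor. We have not carried this out, the difficulty being that the admissible pairs may be polynomially sparse.

\begin{conjecture}
If $d=\omega(\sqrt{n\log n})$ and $d=o(n)$, then $g(n,d)=(1/2+o(1))d^2/n$.
\end{conjecture}

At the other end of the range, let $\psi(x)=\limsup_{n\to\infty}g(n,\lfloor xn\rfloor)/(x^2n)$ for $0<x\le1/2$. Proposition~\ref{prop:lower} gives $\psi(x)\ge1/(2(1-x))$, and Theorem~\ref{thm:main} gives $\psi(x)\to1/2$ as $x\to0$. Because of the induction in Lemma~\ref{lem:balanced}, our proof yields only an extremely slow rate of convergence.

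\begin{problem}
Is there $c>0$ such that $\psi(x)=1/2+O(x^c)$ as $x\to0$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACM26}
B.~Andrades, M.~Campos, and R.~Morris.
On the multicolour Ramsey numbers $R(3,3,k)$.
arXiv:2609.28455, 2026.

\bibitem{BlRo65}
G.~R. Blakley and P.~Roy.
A H\"older type inequality for symmetric matrices with nonnegative entries.
\emph{Proc. Amer. Math. Soc.}, 16:1244--1245, 1965.

\bibitem{CJKP20}
W.~Cames van Batenburg, R.~de Joannis de Verclos, R.~J. Kang, and F.~Pirot.
Bipartite induced density in triangle-free graphs.
\emph{Electron. J. Combin.}, 27(2):P2.34, 2020.

\bibitem{CJMS25}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe.
A new lower bound for the Ramsey numbers $R(3,k)$.
arXiv:2505.13371, 2025.

\bibitem{Con17}
D.~Conlon.
A sequence of triangle-free pseudorandom graphs.
\emph{Combin. Probab. Comput.}, 26:195--200, 2017.

\bibitem{CRV01}
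R.~Connelly, K.~Rybnikov, and S.~Volkov.
Percolation of the loss of tension in an infinite triangular lattice.
\emph{J. Stat. Phys.}, 105:143--171, 2001.

\bibitem{vEn87}
A.~C.~D. van Enter.
Proof of Straley's argument for bootstrap percolation.
\emph{J. Stat. Phys.}, 48:943--945, 1987.

\bibitem{Erd61}
P.~Erd\H{o}s.
Graph theory and probability. II.
\emph{Canad. J. Math.}, 13:346--352, 1961.

\bibitem{EFPS88}
P.~Erd\H{o}s, R.~Faudree, J.~Pach, and J.~Spencer.
How to make a graph bipartite.
\emph{J. Combin. Theory Ser. B}, 45:86--98, 1988.

\bibitem{ErTe90}
P.~Erd\H{o}s and P.~Tetali.
Representations of integers as the sum of $k$ terms.
\emph{Random Structures Algorithms}, 1:245--261, 1990.

\bibitem{EKT19}
L.~Esperet, R.~J. Kang, and S.~Thomass\'e.
Separation choosability and dense bipartite induced subgraphs.
\emph{Combin. Probab. Comput.}, 28:720--732, 2019.

\bibitem{Fre75}
D.~A. Freedman.
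On tail probabilities for martingales.
\emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem{Fur96}
Z.~F\"uredi.
New asymptotics for bipartite Tur\'an numbers.
\emph{J. Combin. Theory Ser. A}, 75:141--144, 1996.

\bibitem{GuWa22}
H.~Guo and L.~Warnke.
On the power of random greedy algorithms.
\emph{European J. Combin.}, 105:103551, 2022.

\bibitem{HHKP25}
Z.~Hefty, P.~Horn, D.~King, and F.~Pfender.
Improving $R(3,k)$ in just two bites.
arXiv:2510.19718, 2025.

\bibitem{JLR00}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{Kri95}
M.~Krivelevich.
Bounding Ramsey numbers through large deviation inequalities.
\emph{Random Structures Algorithms}, 7:145--155, 1995.

\bibitem{KLW26}
P.~Kuang, J.~Lin, and Y.~Wang.
Dense induced bipartite subgraphs under local sparsity.
arXiv:2611.26277, 2026.

\bibitem{KLST20}
M.~Kwan, S.~Letzter, B.~Sudakov, and T.~Tran.
Dense induced bipartite subgraphs in triangle-free graphs.
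\emph{Combinatorica}, 40:283--305, 2020.

\bibitem{MaSt25}
A.~Martinsson and R.~Steiner.
Random independent sets in triangle-free graphs.
\emph{Forum Math. Sigma}, 13, 2025.

\bibitem{PaTh09}
S.~E. Payne and J.~A. Thas.
\emph{Finite Generalized Quadrangles}.
European Mathematical Society, second edition, 2009.

\bibitem{Sch92}
R.~H. Schonmann.
On the behavior of some cellular automata related to bootstrap percolation.
\emph{Ann. Probab.}, 20:174--193, 1992.

\end{thebibliography}

\end{document}
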